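\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\medskip\noindent{{\em Proof: }}}{\qed}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}

\begin{document}

\title{Stable reduction of curves and lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether wildly ramified degenerations of curves come from characteristic zero. We first show that every curve over a complete discretely valued field with algebraically closed residue field has a finite cover, with the same minimal extension for stable reduction, whose stable model is \'etale over its minimal regular model. We then prove that a Galois extension $L$ of $k((t))$ lifts to characteristic zero if and only if every curve with stable reduction over $L$ has a cover whose minimal regular model lifts. For every prime $p$ we obtain a curve that is not dominated by any variety with a liftable regular model, a wild fiber that no deformation can split, and an arithmetic surface that is not a deformation of a regular, generically smooth degeneration in characteristic $p$.
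\end{abstract}

\maketitle

\section{Introduction}

The following theorem describes stable reduction in the tame case.

\begin{thm}[Saito \cite{Saito}; Halle \cite{Halle}, Theorems 7.1 and 7.5]\label{tame}
Let $X$ be a curve of genus at least two over a complete discretely valued field $K$, with algebraically closed residue field of characteristic $p$. Let $L/K$ be the minimal extension realizing stable reduction. Consider the special fiber of the minimal model of $X$ with strict normal crossings.

The extension $L/K$ is tame if and only if each component of multiplicity divisible by $p$ is a projective line that meets the rest of the fiber in exactly two points, both on components of multiplicity prime to $p$. In that case, $[L:K]$ is the least common multiple of the multiplicities of the principal components.
\end{thm}

A component is \emph{principal} if it has positive genus or meets the other components in at least three points. The formula for $[L:K]$ is the same as in residue characteristic zero, and there is a reason for this. In the tame case the model is logarithmically smooth (see \cite{Stix}). Its logarithmic deformations are therefore unobstructed (\cite{Kato}, Section 3), and a tame degeneration over $k[[t]]$ is the reduction of a family over $W(k)[[t]]$.

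Many wild degenerations lift as well, provided that the singular fiber is allowed to break up. Weierstrass equations give the most familiar examples: an additive fiber in characteristic $2$ or $3$ can be deformed into nodal fibers, whose number accounts for the Swan conductor. One may therefore hope to reduce the wild case to characteristic zero by deformation, at least after replacing the curve by a finite cover. We determine exactly the extensions $L/K$ for which this works for all curves with stable reduction over $L$. They are those for which Oort's local lifting problem has a solution.

\subsection{Notation}
The following conventions are in force in all sections.

$k=$ an algebraically closed field of characteristic $p>0$.

$R=$ a complete discrete valuation ring with residue field $k$ and fraction field $K$.

$L/K=$ a finite Galois extension, with group $G$, degree $e$ and valuation ring $R_L$.

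$\Lambda=$ a complete discrete valuation ring with residue field $k$ and uniformizer $\varpi$.

$A=\Lambda[[t]]$.

A \emph{variety} over $K$ is smooth, proper and geometrically connected. A \emph{curve} over $K$ is a variety of dimension one and genus at least two. A \emph{model} of a variety is a proper flat $R$-scheme with that generic fiber.

\subsection{Deformations}
Let $R=k[[t]]=A/\varpi A$. A \emph{deformation} over $\Lambda$ of a model $\cZ$ is a proper flat $A$-scheme $\fZ$, together with an isomorphism $\fZ\otimes_AR\cong\cZ$. No condition is imposed on its singular fibers.

A \emph{deformation} of $L/K$ over $\Lambda$ is a finite flat $A$-algebra $B$ with an action of $G$, together with an equivariant $R$-isomorphism $B/\varpi B\cong R_L$. Then $B\cong\Lambda[[s]]$ and $B^G=A$.

We say that a model, or an extension, \emph{lifts} if it has a deformation over some $\Lambda$ of characteristic zero. To decide which extensions lift is the local lifting problem; see \cite{Obus} for a survey.

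\subsection{Results}

\begin{thm}\label{main}
Let $R=k[[t]]$. For given $L/K$ and $\Lambda$, the following are equivalent.
\begin{enumerate}
\item The extension $L/K$ has a deformation over $\Lambda$.
\item Every curve $X/K$ with stable reduction over $L$ is covered by a curve $Y/K$, also with stable reduction over $L$, whose minimal regular model has a deformation over $\Lambda$.
\item Every curve $X/K$ with stable reduction over $L$ is dominated by a variety, of any dimension, having a regular model with a deformation over $\Lambda$.
\end{enumerate}
\end{thm}

The cover in (2) exists whether or not $L/K$ lifts, and also in mixed characteristic (Theorem \ref{cover}). Its stable model is obtained from its minimal regular model by base change and normalization alone. The degree formula of Theorem \ref{tame} holds for it, however wild $L/K$ may be.

Since cyclic extensions lift, every curve with cyclic monodromy has a cover whose model lifts (Corollary \ref{cyclic}). In the other direction, for every $p$ there is a curve such that no variety mapping to it has a liftable regular model. Its singular fiber survives, with the same wild inertia group, in every deformation (Theorem \ref{rigid}). Nor can the mixed characteristic case be reduced to equal characteristic by deformation (Theorem \ref{mixed}).

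These results fall short of a criterion for lifting the model of an arbitrary given curve. The obstruction we use vanishes when the curve has a $K$-rational point, and we leave that case open.

\subsection{Earlier work}
Quotients of complete intersections by free group actions were used by Serre to construct non-liftable varieties \cite{Serre}. Our covering construction adapts this idea, in the form given to it by Kresch and Vistoli \cite{KV}, to a semilinear action on a semi-stable scheme. Wild multiple fibers were studied by Raynaud \cite{Raynaud}, and their deformations in genus one by Katsura and Ueno \cite{KU}. Partsch \cite{Partsch} found non-liftable elliptic fiber bundles. Van Dobben de Bruyn \cite{vDdB} found a projective surface that is not dominated by any liftable smooth proper variety. Those obstructions are global, whereas ours lives in the formal neighborhood of one fiber and concerns the fibration. The group actions in Section \ref{examples} are known examples for the local lifting problem (see \cite{CK}, \cite{Obus}). We reprove the little that we need about them.

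\subsection{Overview}

$\bullet$ Section \ref{free} introduces curves whose stable model is \'etale over a regular model.

$\bullet$ Section \ref{covers} shows that every curve is covered by one of these.

$\bullet$ In Section \ref{obstruction} we recover a deformation of $L/K$ from a deformation of a regular model.

$\bullet$ Section \ref{lifting} gives the converse construction and proves Theorem \ref{main}.

$\bullet$ Section \ref{examples} contains the examples.

\section{Curves with free monodromy}\label{free}

\subsection{Definition and first properties}
In this section and the next, $R$ may have mixed characteristic.

\begin{dfn}
Let $\cZ$ be a regular model of a variety $Z$, and let $\cZ'$ be the normalization of $\cZ\otimes_RR_L$. We say that $L$ is \emph{unramified over} $\cZ$ if $\cZ'\to\cZ$ is \'etale. In that case $\cZ'$ is a connected regular scheme and a $G$-torsor over $\cZ$.

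A curve $Y/K$ is \emph{$L$-free} if it has a regular model $\cY$ such that $L$ is unramified over $\cY$ and $\cY'$ is a stable curve over $R_L$.
\end{dfn}

\begin{prop}\label{basic}
Let $Y$ be $L$-free, with $\cY$ as in the definition.
\begin{enumerate}
\item $\cY$ is the minimal regular model of $Y$. Its special fiber is $eD$, where $D$ is a reduced curve with at most nodes.
\item $L$ is the minimal extension realizing stable reduction for $Y$.
\end{enumerate}
\end{prop}
\begin{pf}
The pullback of $\omega_{\cY/R}$ to $\cY'$ is $\omega_{\cY'/R}\cong\omega_{\cY'/R_L}$, which is ample. Hence $\omega_{\cY/R}$ is ample, and $\cY$ contains no $(-1)$-curve. The special fiber of $\cY$ pulls back to $e$ times the special fiber of $\cY'/R_L$. As $\cY'\to\cY$ is \'etale and surjective, (1) follows.

Suppose that $Y$ has stable reduction over a finite extension $K'$, with valuation ring $R'$. By Hensel's lemma, $Y$ has a $K'$-point. It extends to an $R'$-point of $\cY$. The pullback of the torsor $\cY'$ to $\Spec(R')$ is trivial, because $R'$ is strictly henselian. Its generic fiber is $\Spec(L\otimes_KK')$, so $L$ embeds in $K'$.
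\end{pf}

\medskip

The minimal model with strict normal crossings is obtained from $\cY$ by blowing up the self-intersections of the components of $D$. The new components are not principal. So all principal components have multiplicity $e=[L:K]$.

\subsection{Varieties mapping to a free curve}

\begin{lemma}\label{pullback}
Let $Y$ be $L$-free, and let $Z\to Y$ be a $K$-morphism from a variety. Then $L$ is unramified over every regular model $\cZ$ of $Z$.
\end{lemma}
\begin{pf}
Since $\cY$ is proper, the morphism extends to $U\to\cY$, where $U\subset\cZ$ is open with complement of codimension at least two. The pullback of $\cY'$ is a finite \'etale cover of $U$ with generic fiber $Z_L$. By purity (\cite{SGA1}, X.3.1), the normalization $\cZ'$ is \'etale over all of $\cZ$.
\end{pf}

\section{Construction of free covers}\label{covers}

\subsection{Setup}
Let $X/K$ be a curve with stable reduction over $L$. We do not require $L$ to be minimal. The minimal regular model $\cW$ of $X_L$ is projective and semi-stable over $R_L$. By uniqueness of this model, the semilinear action of $G$ on $X_L$ extends to $\cW$.

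Let $P$ be the projective space over $R$ attached to the representation $R[G]^{\oplus2}$. It has relative dimension $n=2e-1$. We put
$$\cT=\cW\times_{\Spec(R)}P,$$
with the diagonal action of $G$. This is a projective $R_L$-scheme. Its special fiber $T=\cW_k\times P_k$ is connected and Cohen--Macaulay, of pure dimension $n+1$.

\begin{lemma}\label{fixed}
The set $\Phi\subset T$ of points fixed by some element $\sigma\neq1$ of $G$ is closed, of dimension at most $n-1$.
\end{lemma}
\begin{pf}
If $\sigma$ has order $m$, then $k[G]$ is a direct sum of $e/m$ cyclic $k[\sigma]$-modules. Every eigenspace of $\sigma$ in $k[G]^{\oplus2}$ therefore has dimension at most $2e/m\leq e$. So the fixed locus of $\sigma$ in $P_k$ has codimension at least $e$, and $e\geq2$ because $\sigma\neq1$.
\end{pf}

\medskip

The quotient $\cT/G$ is projective over $R$. Choose a closed embedding of it in some $\mathbb{P}^M_R$, and let
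$$q:\cT\longrightarrow\mathbb{P}^M_R$$
be the resulting finite $G$-invariant morphism. After a Veronese embedding, we may assume that $\omega_{\cT/R_L}\otimes q^*\cO(n)$ is ample. The quotient map is \'etale at every closed point of $T-\Phi$, since the stabilizer of such a point is trivial. Hence the restriction $T-\Phi\to\mathbb{P}^M_k$ of $q$ is unramified.

\subsection{The linear section}

\begin{thm}\label{cover}
Let $X/K$ be a curve with stable reduction over $L$. There is a finite $K$-morphism $Y\to X$ from an $L$-free curve $Y$.
\end{thm}
\begin{pf}
Choose $n$ general linear forms on $\mathbb{P}^M_k$ and lift them to $R$. Their pullbacks define a $G$-stable closed subscheme $\cY'\subset\cT$. By Lemma \ref{fixed}, it is disjoint from $\Phi$.

In any characteristic, the preimage of a general linear subspace under an unramified morphism from a smooth $k$-scheme to projective space is smooth of the expected dimension (\cite{Jouanolou}, Chapter I, Section 6). We apply this to the smooth locus of $T-\Phi$, and to its singular locus, which is smooth of dimension $n$.

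At a point of the first locus, it follows that $\cY'$ is a smooth curve over $R_L$. At a point of the second, the completed local ring of $\cT$ is
$$R_L[[x,y,z_1,\dots,z_n]]/(xy-\pi_L),$$
where $\pi_L$ is a uniformizer. The $n$ equations of $\cY'$ restrict to coordinates on the singular locus $x=y=0$. We may thus take them to be $z_1,\dots,z_n$. So $\cY'$ is regular, and is a flat nodal curve over $R_L$ with smooth generic fiber. Its dualizing sheaf is ample by adjunction.

An ample divisor on a connected projective Cohen--Macaulay scheme of dimension at least two is connected. Applying this $n$ times shows that the special fiber of $\cY'$ is connected. It is also reduced, so the generic fiber is geometrically connected. Hence $\cY'$ is a stable curve over $R_L$.

No element $\sigma\ne1$ fixes a closed point of $\cY'$. The map $\cY'\to\cY:=\cY'/G$ is therefore \'etale, and $\cY$ is regular. By Galois descent, the generic fiber $Y$ of $\cY$ is a curve over $K$, and $Y_L$ is the generic fiber of $\cY'$. Since $\cY'$ is normal and finite over $\cY$, it is the normalization of $\cY\otimes_RR_L$. So $Y$ is $L$-free.

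The projection $\cY'\to\cW$ is equivariant, and descends to a morphism $Y\to X$. Each geometric fiber of $\cT\to\cW$ is a projective space of dimension $n$, on which $n$ sections of an ample line bundle have a common zero. Hence $Y\to X$ is surjective, and therefore finite.
\end{pf}

\begin{cor}\label{exists}
There is an $L$-free curve for every finite Galois extension $L/K$.
\end{cor}
\begin{pf}
Apply Theorem \ref{cover} to a curve with good reduction over $K$.
\end{pf}

\section{Deformations of regular models}\label{obstruction}

\subsection{Setup}
In this section and the next, $R=k[[t]]$. Let $\cZ$ be a regular model of a variety $Z$, and assume that $L$ is unramified over $\cZ$. Let $\fZ$ be a deformation of $\cZ$ over $\Lambda$.

The schemes $\fZ$ and $\cZ$ are proper over complete local rings and have the same closed fiber. So they have the same finite \'etale covers (\cite{SGA1}, X.2.1), and $\cZ'$ extends to a connected $G$-torsor $\fZ'\to\fZ$. At a closed point of $\fZ'$, the element $\varpi$ is a non-zero-divisor with regular quotient. Hence $\fZ'$ is regular. The ring
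$$B=H^0(\fZ',\cO_{\fZ'})$$
is therefore a normal domain containing $A$. It is finite over $A$, hence local, and it carries an action of $G$.

We shall prove that $B$ is a deformation of $L/K$. The closed fiber of $\fZ'$ over $A$ is not reduced if $e>1$, so the usual base change theorem for $H^0$ is not available there. It only gives the following.

\begin{lemma}\label{order}
The ring $B/\varpi B$ is a subring of $R_L$ with fraction field $L$.
\end{lemma}
\begin{pf}
Multiplication by $\varpi$ on $\cO_{\fZ'}$ is injective, so $B/\varpi B$ embeds in $H^0(\cZ',\cO_{\cZ'})$. The latter ring is $R_L$, since $\cZ'$ is normal and proper and $Z$ is geometrically connected.

The localization $O=A_{(\varpi)}$ is a discrete valuation ring with residue field $K$. The special fiber of the proper flat $O$-scheme $\fZ'\otimes_AO$ is $Z_L$, which is smooth over $K$. Formation of $H^0$ therefore commutes with base change over $O$ (\cite{EGA}, 7.8.6). This gives $(B/\varpi B)\otimes_RK=L$.
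\end{pf}

\subsection{A norm computation}
The next step adapts the usual proof that the quotient of a smooth relative curve by a finite group is smooth. The curve is here replaced by a formal slice of $\fZ'$.

\begin{thm}\label{descent}
The $A$-algebra $B$ is a deformation of $L/K$ over $\Lambda$.
\end{thm}
\begin{pf}
Choose a closed point of $\cZ'$. Since $\cZ'$ is regular and $\fZ'$ is flat over $\Lambda$, the completed local ring of $\fZ'$ at this point has the form $\Lambda[[x,x_1,\dots,x_d]]$. The image of $t$ in $k[[x,x_1,\dots,x_d]]$ is a non-zero element of the maximal ideal. After a linear change of coordinates, it remains non-zero when we set $x_1=\dots=x_d=0$. We obtain a homomorphism
$$B\longrightarrow E:=\Lambda[[x]]$$
such that $E/\varpi E=k[[x]]$ is finite over $k[[t]]$. By completeness, $E$ is finite over $A$, and hence over $B$. Both $B$ and $E$ are domains of dimension two, so $B\to E$ is injective.

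Let $s$ be the norm of $x$ from $\Frac(E)$ to $\Frac(B)$. It lies in $B$, because $B$ is normal. By Lemma \ref{order}, the ring $B\otimes_AO$ is a discrete valuation ring with uniformizer $\varpi$ and residue field $L$. The algebra $E\otimes_AO$ is finite and free over it, and its reduction modulo $\varpi$ is $k((x))$. Norms of finite free algebras commute with base change. Hence the image of $s$ in $L$ is
$$\bar s=N_{k((x))/L}(x).$$
The extension $k((x))/L$ has residue degree one, so $\bar s$ is a uniformizer of $L$.

Now $B/\varpi B$ is a finite $R$-submodule of $R_L$, hence closed. It is also a subring containing $k$ and $\bar s$. Therefore $B/\varpi B=k[[\bar s]]=R_L$, and this identification is equivariant. It follows that $B=\Lambda[[s]]$. Being regular of dimension two and finite over $A$, it is flat over $A$.
\end{pf}

\section{Lifting the model of a free curve}\label{lifting}

\subsection{Vanishing of obstructions}
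Let $\cY$ be the minimal regular model of an $L$-free curve. If $e>1$, the morphism $\cY\to\Spec(R)$ fails to be smooth along its whole special fiber. However, it factors through the quotient stack $[\Spec(R_L)/G]$, over which $\cY$ is a stable curve. We carry out the deformation over this stack.

\begin{prop}\label{ascent}
If $L/K$ has a deformation $B$ over $\Lambda$, then so does $\cY$.
\end{prop}
\begin{pf}
Put $\mathcal{B}_j=[\Spec(B/\varpi^{j+1}B)/G]$. The morphism $\cY\to\mathcal{B}_0$ is flat and representable. Its cotangent complex is the coherent sheaf $\mathcal{F}$ on $\cY$ obtained by descent from $\Omega_{\cY'/R_L}$. This sheaf has local projective dimension at most one, and is invertible outside finitely many closed points.

Suppose that $\cY$ has been extended to a flat $\mathcal{B}_j$-scheme $\cY_j$. The ideal of $\mathcal{B}_j$ in $\mathcal{B}_{j+1}$ is isomorphic to $\cO_{\mathcal{B}_0}$. By \cite{Olsson}, Theorem 1.4, the obstruction to a flat extension over $\mathcal{B}_{j+1}$ lies in $\Ext^2_{\cY}(\mathcal{F},\cO_{\cY})$. The terms of the local-to-global spectral sequence that contribute to this group are
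$$H^2(\cY,\mathcal{H}om(\mathcal{F},\cO)),\qquad H^1(\cY,\mathcal{E}xt^1(\mathcal{F},\cO)),\qquad H^0(\cY,\mathcal{E}xt^2(\mathcal{F},\cO)).$$
The first vanishes because $\cY$ is proper with one-dimensional fibers over an affine base. The second vanishes because the sheaf has finite support. In the third, the sheaf is zero. So an extension $\cY_{j+1}$ exists. It is a scheme, being a nilpotent thickening of a scheme.

As $B$ is flat over $A$, the $\cY_j$ form a compatible system of proper flat schemes over the rings $A/\varpi^{j+1}A$. An ample line bundle on $\cY$ extends to this system, since $H^2(\cY,\cO_{\cY})=0$. By Grothendieck's algebraization theorem (\cite{EGA}, 5.4.5), the system comes from a projective $A$-scheme. This scheme is flat at its closed points by the local criterion, and hence is flat.
\end{pf}

\medskip

Together with Theorem \ref{descent}, this settles the lifting problem for free curves.

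\begin{cor}\label{iff}
The minimal regular model of an $L$-free curve has a deformation over $\Lambda$ if and only if $L/K$ has one.
\end{cor}

\subsection{Proof of Theorem \ref{main}}
Assume (1), and let $X$ have stable reduction over $L$. Theorem \ref{cover} provides an $L$-free cover of $X$, and Proposition \ref{ascent} deforms its minimal regular model. So (2) holds. Clearly (2) implies (3).

Assume (3), and apply it to an $L$-free curve, which exists by Corollary \ref{exists}. We get a variety mapping to this curve, with a regular model $\cZ$ that has a deformation over $\Lambda$. By Lemma \ref{pullback}, $L$ is unramified over $\cZ$. Theorem \ref{descent} now gives (1). \qed

\begin{cor}\label{cyclic}
Let $X$ be a curve over $k((t))$ whose minimal extension for stable reduction is cyclic. Then $X$ is covered by a curve with the same minimal extension whose minimal regular model lifts to characteristic zero.
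\end{cor}
\begin{pf}
Every cyclic extension of $k((t))$ lifts, by the theorem of Obus--Wewers \cite{OW} and Pop \cite{Pop}. Apply Theorem \ref{cover}, Proposition \ref{basic} and Corollary \ref{iff}.
\end{pf}

\section{Degenerations that do not lift}\label{examples}

\subsection{Fixed points}\label{fixedpoints}
Let a finite group $G$ act faithfully on $\Lambda[[s]]$ by $\Lambda$-automorphisms. It then acts on the open unit disc over an algebraic closure of $\Frac(\Lambda)$. We use two standard facts.

First, suppose that $\sigma(s)-s$ vanishes to order $i<\infty$ modulo $\varpi$. By Weierstrass preparation, $\sigma$ then has $i$ fixed points in the disc, counted with multiplicity.

Second, if $\Lambda$ has characteristic zero, the stabilizer of a point acts faithfully on the tangent line at that point. In particular, it is cyclic.

\subsection{A fiber that cannot be split}
Let $G\subset k$ be an additive subgroup of order $e=p^r$, where $r\geq2$ if $p$ is odd and $r\geq3$ if $p=2$. Let $a\in G$ act on $L=k((s))$ by $s\mapsto s/(1+as)$, and put $K=L^G=k((t))$.

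Choose an ordinary smooth projective curve $D/k$ of genus $r$. It has a connected \'etale $G$-cover $C\to D$. The quotient
$$\cY=\bigl(C\times_k\Spec(k[[s]])\bigr)/G$$
by the diagonal action is the minimal regular model of an $L$-free curve $Y$ of genus $1+(r-1)p^r$. Its special fiber is $eD$. For odd $p$, the smallest of these examples has genus $p^2+1$.

\begin{thm}\label{rigid}
With this notation, the following hold.
\begin{enumerate}
\item If $Z$ is a variety with a $K$-morphism to $Y$, then no regular model of $Z$ lifts to characteristic zero. In particular, $\cY$ does not lift.
\item Let $\fY$ be a deformation of $\cY$ over $\Lambda$. Then $\Lambda$ has characteristic $p$. Over the open unit disc with coordinate $t$, the family $\fY$ has exactly one singular geometric fiber. This fiber is $e$ times a smooth curve, and the minimal extension for stable reduction at it has inertia group $G$.
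\end{enumerate}
\end{thm}
\begin{pf}
Let $B=\Lambda[[s]]$ be any deformation of $L/K$, and let $\sigma\neq1$ be in $G$. Modulo $\varpi$, the series $\sigma(s)-s$ vanishes to order two. So $\sigma$ has one or two fixed points. Since $G$ is abelian, it permutes them, and a subgroup of index at most two fixes one of them. Our assumption on $r$ says that no such subgroup is cyclic. By Section \ref{fixedpoints}, $\Lambda$ has characteristic $p$. Thus $L/K$ does not lift, and (1) follows from Lemma \ref{pullback} and Theorem \ref{descent}.

For (2), let $B=H^0(\fY',\cO_{\fY'})$ be the deformation of $L/K$ given by Theorem \ref{descent}. We have just seen that $\Lambda$ has characteristic $p$. The derivative of $\sigma$ at a fixed point is a $p$-th root of unity, hence equals $1$. So this point has multiplicity two, and is the only fixed point of $\sigma$. It is therefore fixed by all of $G$. The same holds for every $\sigma\neq1$. Consequently, the map of open discs defined by $A\subset B$ is totally ramified at one point and \'etale elsewhere.

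The morphism $\fY'\to\Spec(B)$ is proper, and modulo $\varpi$ it is the constant family with fiber $C$. Both schemes are flat over $\Lambda$, so this morphism is flat by the fiberwise criterion. Hence it is smooth. Since $\fY'\to\fY$ is \'etale and surjective, the fibers of $\fY$ are smooth away from the unique branch point, and the fiber at the branch point is $e$ times a smooth curve. After extending the ground field to its algebraic closure and completing at the branch point, we have a free curve for a totally ramified $G$-extension. Proposition \ref{basic} gives the last assertion.
\end{pf}

\begin{rmk}
Some hypothesis on the model is needed in (1). By a theorem of Garuti \cite{Garuti}, there is a normal $G$-cover $B$ of $\Lambda[[t]]$, for some $\Lambda$ of characteristic zero, such that $B/\varpi B$ is a domain with normalization $R_L$. Lift $C\to D$ to an \'etale cover $\mathcal{C}\to\mathcal{D}$ over $\Lambda$. Then $(\mathcal{C}\times_{\Lambda}\Spec(B))/G$ lifts a non-normal model of $Y$.
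\end{rmk}

\begin{rmk}
Ramification of $\Lambda$ can be necessary even when a lifting exists. Let $p\geq5$, and make the same construction with $G=\mathbb{F}_p$ and $D$ ordinary of genus two. The resulting model has genus $p+1$, and it lifts by Corollary \ref{iff}. In any lifting, a fixed point of $G$ on the disc has degree at most two over $\Frac(\Lambda)$. The derivative of a generator at this point is a primitive $p$-th root of unity. So $\Lambda$ has absolute ramification index at least $(p-1)/2$.
\end{rmk}

\subsection{Mixed characteristic}
Finally, let $K$ have characteristic zero. We ask whether a regular model over $R$ belongs to a family over $\Lambda[[t]]$ that also contains a regular model of a curve over $k((t))$.

Let $L/K$ be an abelian extension whose group is neither cyclic nor a $p$-group. For instance, one can take the compositum of two distinct cyclic extensions of degree $p$ and a non-trivial tame extension. Let $Y$ be an $L$-free curve, with minimal regular model $\cY$.

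\begin{thm}\label{mixed}
Let $A=\Lambda[[t]]\to R$ be a local homomorphism inducing the identity on $k$. Let $\fY$ be a proper flat $A$-scheme with $\fY\otimes_AR\cong\cY$. Then the $k[[t]]$-scheme $\cY_0=\fY\otimes_Ak[[t]]$ cannot be both regular and generically smooth.
\end{thm}
\begin{pf}
Assume that $\cY_0$ is regular, with smooth generic fiber. The ring $\Lambda$ has characteristic zero, because $R$ does. As $\fY$ and $\cY$ have the same closed fiber, the torsor $\cY'$ extends to a $G$-torsor $\fY'\to\fY$ with connected closed fiber.

Let $U\subset\Spec(A)$ be the open set over which $\fY$ is smooth. It is connected, and contains the images of $\Spec(K)$ and $\Spec(k((t)))$. Over $U$, the Stein factorizations of $\fY$ and $\fY'$ are finite \'etale. We can compute them at the point $\Spec(K)$. We find that $\fY_U$ has geometrically connected fibers, and that $\fY'_U$ is the pullback of a $G$-torsor $U'\to U$.

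The restriction of $\fY'$ to $\cY_0$ is regular and connected, hence irreducible. So the fiber of $U'$ over $k((t))$ is the spectrum of a field $L_0$. This field is Galois over $k((t))$ with group $G$, and is unramified over $\cY_0$. By Theorem \ref{descent}, the extension $L_0/k((t))$ has a deformation $\Lambda[[s]]$.

Choose $\sigma\neq1$ in $G$ of order prime to $p$. Modulo $\varpi$, the series $\sigma(s)-s$ vanishes to order one. So $\sigma$ has a unique fixed point, which is fixed by all of $G$ since $G$ is abelian. By Section \ref{fixedpoints}, $G$ is cyclic. This is a contradiction.
\end{pf}

\end{document}
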